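\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Omg}{\Omega}
\newcommand{\Gam}{\Gamma}
\newcommand{\grad}{\nabla}
\newcommand{\lap}{\Delta}
\renewcommand{\div}{\nabla\!\cdot}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ps}{p_{\mathrm{S}}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Explicit pressure with $C^0$ elements]{On Navier--Stokes solvers with explicit pressure: $C^0$ elements on general meshes without inf-sup conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Liu and Pego showed that viscosity strictly dominates the Stokes pressure in a smooth domain. We prove a finite element form of their inequality. It holds for continuous pressure elements on every shape-regular mesh and asks nothing of the velocity space. It leads to Navier--Stokes solvers that consist of scalar heat and Poisson problems, contain no mesh-dependent parameter, and are stable without an inf-sup condition or any relation between the time step $\tau$ and the mesh size $h$. With Lagrange elements of equal degree $l$ on quasi-uniform meshes and time stepping of order $k\le6$, velocity and pressure both converge at the optimal rates, $\tau^k+h^{l+1}$ in $L^2$ and $\tau^k+h^l$ in $H^1$. In particular, piecewise linear velocity and pressure give a second-order accurate pressure.
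\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

Let $\Omg\subset\R^N$, $N=2$ or $3$, be a bounded connected domain with $C^3$ boundary $\Gam$. We study the numerical solution of
\begin{equation}\label{NSE}
\pa_t u+u\cdot\grad u+\grad p=\lap u+f,\quad \div u=0\quad\text{in }\Omg,\qquad u=0\quad\text{on }\Gam ,
\end{equation}
in units that make the viscosity equal to one. We write $\ip{\cdot,\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omg)$. Let $\QQ$ and $\QQ^0$ be the orthogonal projections onto $\grad H^1(\Omg)$ and $\grad H^1_0(\Omg)$. The pressure in \eqref{NSE} is given by
\[
\grad p=\QQ(f-u\cdot\grad u)+\grad\ps(u),\qquad \grad\ps(u):=\QQ\lap u-\grad\div u .
\]
Liu, Liu and Pego \cite{LLP05,LLP07} discovered that the \emph{Stokes pressure} $\ps$ obeys
\begin{equation}\label{LLP}
\|\grad\ps(u)\|\le\beta\|\lap u\|+C\|\grad u\|,\qquad \beta<1,
\end{equation}
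for all $u\in H^2\cap H^1_0$. They drew two conclusions for computation. The pressure may be treated explicitly, so that no Stokes system has to be solved, and the velocity and pressure spaces need not satisfy an inf-sup condition.

Their finite element theory \cite{LLP05,LLP07,LLP09} requires $C^1$ velocities and tests the momentum equation with $\lap v$. The computations that motivate it \cite{JL,LLP10} use ordinary $C^0$ Lagrange elements, down to piecewise linear ones for both unknowns. For such elements $\lap u$ is not a function. Nor can \eqref{LLP} be transferred to them by interpolation or smoothing, since that multiplies $\beta$ by a constant depending on the shape of the elements, and everything rests on $\beta<1$. In this paper we give a discretization for which both conclusions hold with $C^0$ elements on general meshes. It has two ingredients.

The first is a formula for $\ps$ without boundary integrals. Let $n$ be the outward unit normal, extended along normals to a collar of $\Gam$. Fix a smooth cutoff $0\le\xi\le1$, supported in the collar and equal to one near $\Gam$, and put
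\begin{equation}\label{SL}
S=\xi\,(I-nn^t),\qquad Lu=\lap(S^2u)-S^2\lap u .
\end{equation}
The operator $L$ is of first order. Let $\HH=\QQ-\QQ^0$ be the projection onto gradients of harmonic functions. By \cite[Lemma 3]{LLP05},
\begin{equation}\label{formula}
\grad\ps(u)=\HH(S^2\lap u+Lu).
\end{equation}
In \cite{LLP05} this identity is a step in the proof of \eqref{LLP}. We take it as the formula to be discretized.

Let $Y_h\subset H^1(\Omg)$ be a finite-dimensional space containing the constants, and let $Y_h^0=Y_h\cap H^1_0(\Omg)$. Let $\QQ_h$ and $\QQ_h^0$ be the orthogonal projections onto $\grad Y_h$ and $\grad Y_h^0$, and let $\HH_h=\QQ_h-\QQ_h^0$. We assume that boundary values can be extended stably:
\begin{itemize}
\item[(Y)] If $q\in H^1(\Omg)$ has the trace of an element of $Y_h$, then some $q_h\in Y_h$ with this trace satisfies $\|\grad q_h\|\le C_Y\|\grad q\|$.
\end{itemize}
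This concerns the pressure space alone. Lagrange elements satisfy it on every shape-regular mesh.

\begin{theorem}\label{T.main}
Assume {\rm(Y)}. There are $\beta<1$ and $C$, depending only on $\Omg$, $\xi$ and $C_Y$, such that for all $w\in L^2(\Omg,\R^N)$ and $u\in H^1_0(\Omg,\R^N)$,
\begin{equation}\label{main}
\|\HH_h(S^2w+Lu)\|\le\beta\|w\|+C\|\grad u\| .
\end{equation}
\end{theorem}

The second ingredient is a substitute $w$ for $\lap u$. We use the sum of the other terms in the momentum equation, \emph{without projecting it onto the velocity space}. Let $X_h\subset H^1_0(\Omg,\R^N)$ be any finite-dimensional space, and let $g^n=f^n-u^{n-1}\cdot\grad u^{n-1}$. The first-order scheme finds $u^n\in X_h$ and then $p^n\in Y_h$ from
\begin{gather*}
\ip{w^n,v}+\ip{\grad u^n,\grad v}=0\quad\forall v\in X_h,\qquad w^n:=\frac{u^n-u^{n-1}}{\tau}+\grad p^{n-1}-g^n,\\
\grad p^n=\QQ_hg^n+\HH_h(S^2w^n+Lu^{n-1}).
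\end{gather*}
The first line is the usual Galerkin step for the heat equation. Taking $v=u^n-u^{n-1}$ gives
\[
\frac1\tau\ip{\grad u^n,\grad u^n-\grad u^{n-1}}+\|w^n\|^2=\ip{\grad p^{n-1}-g^n,w^n}.
\]
This is the energy identity of \cite{LLP05} with $w^n$ in place of $\lap u^n$, and Theorem~\ref{T.main} controls the pressure on its right side.

We prove stability for backward difference versions of this scheme of orders $k\le6$ (Theorem~\ref{T.stab}). For elements of degree $l$ we then show that velocity and pressure both have errors of order $\tau^k+h^{l+1}$ in $L^2$ and $\tau^k+h^l$ in $H^1$ (Theorem~\ref{T.err}). The inf-sup constant of the pair $(X_h,Y_h)$ may be zero, and the two spaces may be built on unrelated meshes. For the Stokes equations the stability bound is uniform in time (Theorem~\ref{T.long}). Stability and the $H^1$ rates persist for straight-sided and isoparametric meshes (Theorem~\ref{T.iso}).

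The closest earlier results are the $C^1$ theorems of \cite{LLP05,LLP07,LLP09}. Time stepping of this type goes back to Guermond and Shen \cite{GS} and Johnston and Liu \cite{JL}; see the survey \cite{GMS}. With space left continuous, Huang and Shen \cite{HS23,HS26} used \eqref{LLP} to analyze shifted backward difference schemes of orders two to four, and Iyer, Pego and Zarnescu \cite{IPZ} studied long-time stability. Pacheco \cite{Pa} proves stability bounds for an auxiliary-variable variant and computes with equal-order elements. The established way to avoid the inf-sup condition is to add mesh-dependent stabilizing terms \cite{HFB,BEF}. For those methods, as for inf-sup stable ones, the standard theory with velocities of degree $l$ gives a pressure error $O(h^l)$ in $L^2$, one order less than here. Least-squares methods \cite{CMM} reach full order by solving a coupled system with additional unknowns. We know of no published explicit-pressure method with $C^0$ elements that is proved to have the properties above.

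Two of our devices have precedents. The momentum equation is used to eliminate $\lap u$ from the pressure step in \cite{GS}, and discrete harmonic pressures are central to the method of Glowinski and Pironneau \cite{GP}.

The results have limits. The boundary must be smooth, and indeed \eqref{LLP} fails at corners \cite{CP}. Our pressure step costs two Poisson solves rather than one, and we prove nothing about the boundary-integral implementation of \cite{JL}. For $k\ge3$ each step is repeated a fixed number of times, independent of $h$ and $\tau$. To handle convection we take the velocity mesh quasi-uniform. The constants are not uniform in the Reynolds number.

\section{Properties of the discrete Stokes pressure}\label{S.press}

Let $\Omg_s$ be the set of points of $\Omg$ within distance $s$ of $\Gam$, and let $\Omg_s^c=\Omg\setminus\Omg_s$. We fix $s$ so small that $(y,r)\mapsto y-rn(y)$ is a $C^2$ diffeomorphism of $\Gam\times[0,2s]$ onto $\overline{\Omg}_{2s}$. Then $\Omg_s^c$ is a connected $C^2$ domain. We take $\xi=0$ in $\Omg_s^c$. The matrix field $S$ is symmetric and of class $C^2$, and $|S|\le1$.

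\subsection{An estimate of Neumann-to-Dirichlet type}
In \cite{LLP05} the tangential gradient of a harmonic function is bounded by its normal derivative by means of elliptic regularity. That tool is not available for discrete harmonic functions. It is enough, however, that the function minimize the Dirichlet integral up to a constant factor.

\begin{lemma}\label{L.N2D}
For each $C_Y\ge1$ there is $\beta\in(0,1)$ with the following property. Suppose $q\in H^1(\Omg)$, and $\|\grad q\|\le C_Y\|\grad\tilde q\|$ for every $\tilde q\in H^1(\Omg)$ with the same trace as $q$. Then $\|S\grad q\|\le\beta\|\grad q\|$.
\end{lemma}

\begin{proof}
By the definition of $S$,
\[
\|\grad q\|^2-\|S\grad q\|^2\ \ge\ \mathcal D:=\int_{\Omg_s}|n\cdot\grad q|^2+\int_{\Omg_s^c}|\grad q|^2 .
\]
We may assume that $q$ has mean zero on $\Omg_s^c$. The Poincar\'e and trace inequalities in $\Omg_s^c$ give $\int_{\pa\Omg_s^c}|q|^2\le C\mathcal D$. Integration along normals then gives $\int_{\Omg_s}|q|^2\le C\mathcal D$.

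We build a competitor by compressing $q$ toward the boundary. For $M\ge1$ set, in the coordinates $(y,r)$,
\[
\tilde q(y,r)=(1-Mr/s)\,q(y,Mr)\quad\text{for }0<r<s/M,
\]
and set $\tilde q=0$ in the rest of $\Omg$. This function has the trace of $q$. The change of variable $r\mapsto Mr$ shows that
\[
\iint|\grad_y\tilde q|^2\le\frac1M\iint|\grad_yq|^2,\qquad
\iint|\pa_r\tilde q|^2\le 2M\iint\big(|\pa_rq|^2+s^{-2}|q|^2\big),
\]
with integrals over $\Gam\times(0,s)$. Hence, for some $C_0\ge1$ depending on $\Omg$ and $s$,
\[
\|\grad q\|^2\le C_Y^2\|\grad\tilde q\|^2\le C_0C_Y^2\big(M^{-1}\|\grad q\|^2+M\mathcal D\big).
\]
With $M=2C_0C_Y^2$ we obtain $\mathcal D\ge M^{-2}\|\grad q\|^2$. So we may take $\beta^2=1-M^{-2}$.
\end{proof}

\subsection{Identities for the Stokes pressure}
The next lemma is due to Liu, Liu and Pego, except for the discrete identity \eqref{cons}. We include the short proof.

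\begin{lemma}\label{L.id}
Let $u\in H^2\cap H^1_0(\Omg,\R^N)$ and $d=\div(S^2u)$. Then $d\in H^1_0(\Omg)$ and
\begin{equation}\label{psd}
\grad\ps(u)=\QQ\lap(S^2u)-\grad d .
\end{equation}
Moreover \eqref{formula} holds, and
\begin{equation}\label{cons}
\HH_h(S^2\lap u+Lu)=\QQ_h\grad\ps(u)+\HH_h\grad d .
\end{equation}
\end{lemma}

\begin{proof}
On $\Gam$ we have $u=0$, $\pa_ju_i=n_j\pa_nu_i$ and $S^2=I-nn^t$. So $d=n\cdot S^2\pa_nu=0$ there. Let $v=u-S^2u$. On $\Gam$ the matrix $\pa_jv_i=n_in_j(n\cdot\pa_nu)$ is symmetric, so $A_{ij}=\pa_jv_i-\pa_iv_j$ belongs to $H^1_0(\Omg)$. For $q\in C^\infty(\overline\Omg)$,
\[
\ip{\lap v-\grad\div v,\grad q}=\sum_{i,j}\ip{\pa_jA_{ij},\pa_iq}=-\sum_{i,j}\ip{A_{ij},\pa_i\pa_jq}=0 .
\]
Thus $\QQ(\lap-\grad\div)v=0$, which is \eqref{psd}. Since $(\lap-\grad\div)u$ is divergence free, $\QQ^0$ and $\QQ_h^0$ annihilate $\grad\ps(u)$. Applying $\HH$ and $\HH_h$ to \eqref{psd} gives \eqref{formula} and \eqref{cons}.
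\end{proof}

The last term in \eqref{cons} is the consistency error. It is bounded by the distance from $\grad d$ to $\grad Y_h^0$.

\subsection{Proof of Theorem~\ref{T.main}}
Let $y$ belong to the range of $\HH_h$. Then $y=\grad q$ with $q\in Y_h$, and $y$ is orthogonal to $\grad Y_h^0$. So $q$ has the least Dirichlet integral among the elements of $Y_h$ with its trace. By (Y), Lemma~\ref{L.N2D} applies:
\begin{equation}\label{Sy}
\|Sy\|\le\beta\|y\|\qquad\text{whenever }y=\HH_hy .
\end{equation}
For $y=\HH_hS^2w$ we get $\|y\|^2=\ip{Sw,Sy}\le\beta\|w\|\|y\|$, that is, $\|\HH_hS^2\|\le\beta$. Finally $\|Lu\|\le C\|\grad u\|$ by Poincar\'e's inequality. \qed

\subsection{Finite element spaces}\label{S.spaces}
Let $\Pi_h$ and $R_h$ be the $L^2$ and Ritz projections onto $X_h$. Define $\lap_h\colon X_h\to X_h$ by $\ip{\lap_hu,v}=-\ip{\grad u,\grad v}$ for $v\in X_h$. Besides (Y), we shall use the following properties where stated, with constants independent of $h\le1$. None of them links $X_h$ with $Y_h$.
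\begin{itemize}
\item[(A$_l$)] For $1\le j\le l$, every $q\in H^{j+1}(\Omg)$ lies within $Ch^j\|q\|_{H^{j+1}}$ of $Y_h$ in the $H^1$ norm. The same holds for $Y_h^0$ and for $X_h$ when the function or field vanishes on $\Gam$.
\item[(X1)] For each $v\in X_h$ there is $v_S\in X_h$ with $\|Sv-v_S\|\le Ch\|v\|$ and $\|\grad(Sv-v_S)\|\le C\|v\|$.
\item[(X2)] $\|\grad v\|_{L^6}\le C\|\lap_hv\|$ for all $v\in X_h$.
\item[(X3)] $\|u-R_hu\|_{L^\infty}\le Ch\|u\|_{H^3}$ for all $u\in H^3\cap H^1_0$.
\end{itemize}

Consider Lagrange elements of fixed degree at least $l$ on shape-regular simplicial meshes of maximal diameter $h$, with boundary elements curved to fit a sufficiently smooth $\Gam$ \cite{Le,Be}. Then (A$_l$) is the usual interpolation estimate. Property (Y) is invariant under bi-Lipschitz maps, and on a straight mesh it follows from the Scott--Zhang interpolant \cite{SZ}, which is stable in the $H^1$ seminorm and preserves discrete boundary values. For (X1) let $v_S$ be the nodal interpolant of $Sv$. On an element of diameter $h_K$, the difference $Sv-v_S$ is unchanged when a constant matrix is subtracted from $S$. So we may suppose $|S|\le Ch_K$ there, and both bounds follow from the local inverse inequality.

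Properties (X2) and (X3) are needed only for the convection term. They hold if the velocity mesh is quasi-uniform. For (X2), as in \cite{HR}, let $\tilde v\in H^2\cap H^1_0$ solve $\lap\tilde v=\lap_hv$. Then $v=R_h\tilde v$ is within $Ch\|\lap_hv\|$ of the interpolant of $\tilde v$ in $H^1$, and the inverse inequality from $L^2$ to $L^6$ costs at most $C/h$. Property (X3) follows from the inverse inequality if $N=2$ or the degree is at least two. In all cases it follows from $H^3\subset C^{1,1/2}$ and the estimate $\|u-R_hu\|_{L^\infty}\le C(1+|\log h|)\inf_{v\in X_h}\|u-v\|_{L^\infty}$ of Schatz and Wahlbin \cite{SW}.

\section{Unconditional stability of the fully discrete schemes}\label{S.stab}

Fix $k\in\{1,\dots,6\}$, and let $t_n=n\tau$. The backward difference formula of order $k$ is
\[
Dv^n=\frac1\tau\sum_{j=0}^k\delta_jv^{n-j},\qquad
\delta(\zeta)=\sum_{j=0}^k\delta_j\zeta^j=\sum_{j=1}^k\frac{(1-\zeta)^j}{j}.
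\]
We recall from \cite{HW} that $\delta(\zeta)/(1-\zeta)$ has no zero in $|\zeta|\le1$, and that $|\arg\delta(\zeta)|\le\pi-\alpha$ for $|\zeta|<1$. Here $\alpha>0$, and $\alpha=\pi/2$ if $k\le2$. Define the extrapolation $v_*^n$ by requiring $v^n-v_*^n$ to be the $k$th backward difference of $v^n$. Thus $v_*^n=v^{n-1}$ for $k=1$, and $v_*^n=2v^{n-1}-v^{n-2}$ for $k=2$. All pressures are normalized to have mean zero.

Let $u_h^j\in X_h$ and $p_h^j\in Y_h$ be given for $0\le j<k$. For $n\ge k$ put
\[
g^n=f^n-u_{h*}^n\cdot\grad u_{h*}^n,\qquad \bar p=p_{h*}^n,
\]
and determine $u_h^n\in X_h$, $w_h^n\in L^2$ and $p_h^n\in Y_h$, in this order, from
\begin{align}
&\ip{Du_h^n,v}+\ip{\grad u_h^n,\grad v}=\ip{g^n-\grad\bar p,v}\qquad\forall v\in X_h,\label{s1}\\
&w_h^n=Du_h^n+\grad\bar p-g^n,\label{s2}\\
&\grad p_h^n=\QQ_hg^n+\HH_h(S^2w_h^n+Lu_{h*}^n).\label{s3}
\end{align}
For the Stokes equations take $g^n=f^n$. With $F=S^2w_h^n+Lu_{h*}^n$, step \eqref{s3} consists of a Dirichlet problem for $d_h\in Y_h^0$ and a Neumann problem:
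\[
\ip{\grad d_h-F,\grad q}=0\quad\forall q\in Y_h^0,\qquad
\ip{\grad p_h^n+\grad d_h-F-g^n,\grad q}=0\quad\forall q\in Y_h .
\]
For $k\le2$ this completes the time step, and we set $m=1$. For $k\ge3$ we carry out \eqref{s1}--\eqref{s3} a total of $m$ times, each time after the first with $\bar p$ equal to the pressure just computed. The stability result is Theorem~\ref{T.stab} at the end of this section.

We first eliminate the intermediate passes. For $\lambda\notin(-\infty,0]$ define on complex $L^2$
\[
E(\lambda)=I-\lambda(\lambda-\lap_h)^{-1}\Pi_h .
\]
This operator is normal. It equals $\mu/(\lambda+\mu)$ on the eigenspace of $-\lap_h$ with eigenvalue $\mu$, and it is the identity on $X_h^\perp$. It enters through the implication
\begin{equation}\label{Erole}
u\in X_h,\quad w=\lambda u+F,\quad \Pi_hw=\lap_hu\qquad\Longrightarrow\qquad w=E(\lambda)F .
\end{equation}
Let $y_0=\grad p_{h*}^n$, and let $y_j$ be the pressure gradient after $j$ passes. By \eqref{Erole}, $y_{j+1}-y_j=K(y_j-y_{j-1})$ with $K=\HH_hS^2E(\delta_0/\tau)$, and $\|K\|\le\beta$. Summing the geometric series gives
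\[
y_m-y_{m-1}=B(y_m-y_0),\qquad B=K^{m-1}(I-K)(I-K^m)^{-1}.
\]
Here $B=I$ if $m=1$, and $\|B\|\le2\beta^{m-1}/(1-\beta)$ in general. Thus $(u_h^n,w_h^n,\grad p_h^n)$ solves the linear system
\begin{equation}\label{lin}
\begin{gathered}
w^n=Du^n+y^n-B(y^n-y_*^n)-a^n,\qquad \Pi_hw^n=\lap_hu^n,\\
y^n=\HH_hS^2w^n+r^n,
\end{gathered}
\end{equation}
with $u^n\in X_h$ and with the data
\begin{equation}\label{data}
a^n=g^n,\qquad r^n=\QQ_hg^n+\HH_hLu_{h*}^n .
\end{equation}
We estimate solutions of \eqref{lin} by generating functions, as is customary for multistep methods (see for example \cite{KLL}). For $|\zeta|<1$ write
\[
z=1-\zeta,\qquad\lambda=\delta(\zeta)/\tau,\qquad \mathcal M(\zeta)=I-\HH_hS^2E(\lambda)(I-z^kB).
\]

\begin{lemma}\label{L.sym}
Assume {\rm(Y)}, and {\rm(X1)} if $k\ge2$. There are positive constants $c,h_0,\tau_0,m_0$ such that
\[
|\ip{\mathcal M(\zeta)y,y}|\ge c\|y\|^2\qquad\text{for }|\zeta|<1\text{ and }y=\HH_hy,
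\]
provided that
\begin{equation}\label{stand}
h\le h_0\text{ and }\tau\le\tau_0\text{ if }k\ge2,\qquad m\ge m_0\text{ if }k\ge3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\|y\|=1$. Put $e=1-z^k$ if $k\le2$, and $e=1$ if $k\ge3$. For $k\ge3$ we have $\|E(\lambda)\|\le1/\sin\alpha$, so the term of $\mathcal M$ containing $B$ is as small as we please for large $m$. In all cases it therefore suffices to find a positive lower bound for
\begin{equation}\label{goal}
|1-e\ip{S^2E(\lambda)y,y}| .
\end{equation}
By \eqref{Sy}, this is at least $1-\beta|e|\,\|E(\lambda)\|$. If $k=1$, then $|e|\le1$ and $\|E(\lambda)\|\le1$, and we are done.

Let $k\ge2$. Since $\operatorname{Re}z>0$ and $\delta(\zeta)=z+O(z^2)$, we have $|\arg\lambda|\le\pi/2+C|z|$. Hence $|e|\,\|E(\lambda)\|\le1+C|z|$ for small $z$. So \eqref{goal} is at least $(1-\beta)/2$ for $|z|\le z_0$, where $z_0$ depends on $\beta$ and $k$.

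For $|z|\ge z_0$ we have $|\lambda|\ge c/\tau$. By Lemma~\ref{L.comm} in the appendix, $S$ and $E(\lambda)$ then almost commute, and
\[
\ip{S^2E(\lambda)y,y}=\kappa+O(h+\tau^{1/2}),\qquad\kappa:=\ip{E(\lambda)Sy,Sy}.
\]
It remains to bound $|1-e\kappa|$ from below in terms of $\beta$ and $k$. The number $\kappa$ is a combination of $1$ and of numbers $\mu/(\lambda+\mu)$ with $\mu>0$. The weights are nonnegative, and their sum is $\|Sy\|^2\le\beta^2$.

If $k\ge3$, then $1-\kappa$ is the sum of $1-\|Sy\|^2$ and of nonnegative multiples of the numbers $\lambda/(\lambda+\mu)$. All of these have arguments between $0$ and $\arg\lambda$. Projecting onto the bisector of this sector gives $|1-\kappa|\ge(1-\beta^2)\sin(\alpha/2)$.

If $k=2$, we may assume $\operatorname{Im}z\ge0$, by conjugation. Then $\operatorname{Re}\lambda\ge0$ and $\tau\operatorname{Im}\lambda=(1+\operatorname{Re}z)\operatorname{Im}z\ge0$. So $(z,\kappa)$ lies in the compact set
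\[
|1-z|\le1,\quad\operatorname{Im}z\ge0,\qquad|\kappa|\le\beta^2,\quad\operatorname{Re}\kappa\ge0,\quad\operatorname{Im}\kappa\le0 .
\]
Suppose $e\kappa=1$ at a point of this set. Then $e=1/\kappa$ lies in the closed first quadrant and $|e|>1$. On the other hand, $\operatorname{Im}e=-2\operatorname{Re}z\operatorname{Im}z\le0$, with equality only for real $z$. So $z$ is real and $0\le e=1-z^2\le1$, a contradiction. By compactness, $|1-e\kappa|$ has a positive lower bound.
\end{proof}

Put $\pa u^j=(u^j-u^{j-1})/\tau$ for $j\ge1$ and $\pa u^0=0$, and put $w^j=\lap_hu^j$ for $j<k$. We measure solutions of \eqref{lin} by
\[
\EE_n=\max_{0\le j\le n}\|\grad u^j\|^2+\tau\sum_{j=0}^n\big(\|\pa u^j\|^2+\|w^j\|^2+\|y^j\|^2\big).
\]
Note that $\|\lap_hu^j\|\le\|w^j\|$, and that $\EE_{k-1}$ involves only the starting values.

\begin{lemma}\label{L.lin}
Under the hypotheses of Lemma~\ref{L.sym}, every solution of \eqref{lin} for $n\ge k$ satisfies
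\[
\EE_n\le C\EE_{k-1}+C\tau\sum_{j=k}^n\big(\|a^j\|^2+\|r^j\|^2\big),
\]
with $C$ independent of $n$, $h$ and $\tau$.
\end{lemma}

\begin{proof}
Suppose first that \eqref{lin} holds for all $n\ge0$, with all sequences equal to zero for $n<0$. Write $\hat u=\sum u^n\zeta^n$, and likewise for the other sequences. By \eqref{Erole}, as formal power series,
\[
\hat w=E(\lambda)\big((I-z^kB)\hat y-\hat a\big),\qquad
\mathcal M\hat y=\hat r-\HH_hS^2E(\lambda)\hat a .
\]
The operator $I-\mathcal M$ is uniformly bounded and maps into the finite-dimensional range of $\HH_h$. So Lemma~\ref{L.sym} shows that $\mathcal M(\zeta)^{-1}$ exists on $L^2$ and is analytic and uniformly bounded in $|\zeta|<1$. The solution of the transformed system therefore obeys
\begin{equation}\label{point}
\|\lambda\hat u\|+\|\hat w\|+\|\hat y\|\le C(\|\hat a\|+\|\hat r\|).
\end{equation}
Also $|z|/\tau\le C|\lambda|$. Data beyond step $n$ do not influence $\EE_n$, so we may set them to zero. Parseval's identity now bounds the sum in $\EE_n$.

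For general starting values, extend $u^n$ by $u^0$ and $y^n$ by $0$ for $n<0$. Let $v^n=u^0$ for $n\le0$, and $v^n=(I-\tau\lap_h)^{-n}u^0$ for $n>0$. Testing $\pa v^n=\lap_hv^n$ with $\lap_hv^n$ gives
\begin{equation}\label{lift}
\tau\sum_{n\ge0}\big(\|\pa v^n\|^2+\|\lap_hv^n\|^2\big)\le\|\grad u^0\|^2+\tau\|\lap_hu^0\|^2\le\EE_{k-1}.
\end{equation}
The triple $(u^n-v^n,\ w^n-\lap_hv^n,\ y^n)$ solves \eqref{lin} with zero history and modified data. For $n<k$ these data are defined by \eqref{lin} itself. Since $D$ is a fixed combination of shifts of $\pa$, the modification contributes at most $C\EE_{k-1}$ to the sum of squares of the data. So the first part of the proof applies.

Finally, $\|\grad u^j\|^2-\|\grad u^{j-1}\|^2\le2\tau\ip{\grad u^j,\grad\pa u^j}=-2\tau\ip{w^j,\pa u^j}$. Summation bounds the maximum in $\EE_n$.
\end{proof}

We apply Lemma~\ref{L.lin} with the data \eqref{data}. If (X2) holds, then for $v\in X_h$ and any $\eps>0$,
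\begin{equation}\label{nl}
\|v\cdot\grad v\|^2\le\|v\|_{L^6}^2\|\grad v\|_{L^3}^2\le C\|\grad v\|^3\|\lap_hv\|\le\eps\|\lap_hv\|^2+C_\eps\|\grad v\|^6 .
\end{equation}
We take $v=u_{h*}^j$ and absorb the term containing $\eps$ into $\EE_n$. This gives
\begin{equation}\label{gron}
\EE_n\le C_1\Big(\EE_{k-1}+\tau\sum_{j=k}^n\|f^j\|^2\Big)+C_1\tau\sum_{j<n}(\EE_j+\EE_j^3),\qquad C_1\ge1 .
\end{equation}
For the Stokes equations the cubic term is absent and (X2) is not used.

\begin{theorem}\label{T.stab}
Assume {\rm(Y)}. If $k\ge2$, assume also {\rm(X1)} and \eqref{stand}. Let $\EE_n$ be formed from the solution $(u_h^n,w_h^n,\grad p_h^n)$ of \eqref{s1}--\eqref{s3}. Let $T>0$, and put
\[
M_0=\EE_{k-1}+\tau\sum_{k\le j\le T/\tau}\|f^j\|^2 .
\]
There is $C_1$, depending only on $\Omg$, $\xi$, $k$ and the constants in the hypotheses, such that:
\begin{itemize}
\item[(i)] For the Stokes equations, $\EE_n\le C_1e^{C_1t_n}M_0$ whenever $t_n\le T$.
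\item[(ii)] For the Navier--Stokes equations, if {\rm(X2)} holds, then $\EE_n\le2C_1M_0$ whenever $t_n\le\min(T,T^*)$, where $1/T^*=2C_1(1+4C_1^2M_0^2)$.
\end{itemize}
In particular, for $k=1$ statement {\rm(i)} holds for every $X_h\subset H^1_0$ and every $\tau>0$.
\end{theorem}

\begin{proof}
Part (i) is the discrete Gronwall lemma. For (ii), if $\EE_j\le2C_1M_0$ for all $j<n$, then the last term in \eqref{gron} is at most $C_1T^*(2C_1M_0+8C_1^3M_0^3)=C_1M_0$. The claim follows by induction.
\end{proof}

\section{Optimal error estimates without inf-sup conditions}\label{S.err}

\subsection{The stationary problem}
Assume (A$_1$). For a gradient field we write $[\grad q]$ for the $L^2$ norm of its potential $q$ with mean zero. The Aubin--Nitsche argument for the Neumann and Dirichlet problems gives
\begin{equation}\label{AN}
[(\QQ-\QQ_h)F]+[(\HH-\HH_h)F]\le Ch\|F\| .
\end{equation}
Let $\mathcal L$ be a first-order differential operator with bounded coefficients, the leading ones being Lipschitz. Then
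\begin{equation}\label{weak}
[\QQ\mathcal Lv]+[\HH\mathcal Lv]\le C\|v\|\qquad\text{for }v\in H^1_0 .
\end{equation}
Indeed, the potential of $\QQ\mathcal Lv$ or $\QQ^0\mathcal Lv$, paired with a function $\gamma$ of mean zero, gives $\ip{\mathcal Lv,\grad\phi}$. Here $\phi$ solves $-\lap\phi=\gamma$ with Neumann or Dirichlet conditions. One integration by parts bounds this by $C\|v\|\|\phi\|_{H^2}\le C\|v\|\|\gamma\|$.

The following lemma combines Theorem~\ref{T.main} with duality, in the manner of Schatz \cite{Sc}. Only the inf-sup condition of the \emph{continuous} problem is used.

\begin{lemma}\label{L.stat}
Assume {\rm(Y)} and {\rm(A$_1$)}. Let $\operatorname{Re}\lambda\ge0$, let $b$ be a real divergence-free field, and suppose $|\lambda|+\|b\|_{W^{1,\infty}}\le\Lambda$. Let $\eta\in H^1_0$ and $F\in L^2$ be vector fields, and let $\pi,\sigma\in H^1$ have mean zero. Put $\omega=\lambda\eta+b\cdot\grad\eta+\grad\pi-F$, and suppose that
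\begin{gather}
\ip{\omega,v}+\ip{\grad\eta,\grad v}=0\qquad\forall v\in X_h,\label{st1}\\
\grad\pi=\QQ_h(F-b\cdot\grad\eta)+\HH_h(S^2\omega+L\eta)+\grad\sigma .\label{st2}
\end{gather}
If $h\le h_1(\Lambda)$, then, with $C=C(\Lambda)$,
\begin{align}
A:=\|\grad\eta\|+\|\grad\pi\|+\|F\|&\le C\big(\|\grad(\eta-R_h\eta)\|+\|F\|+\|\grad\sigma\|\big),\label{stH1}\\
\|\eta\|+\|\pi\|&\le C\big(\|F\|_{H^{-1}}+\|\sigma\|+hA\big).\label{stL2}
\end{align}
\end{lemma}

\begin{proof}
Let $\tilde\eta\in H^2\cap H^1_0$ solve the coercive problem
\begin{equation}\label{tilde}
\lap\tilde\eta=\lambda\tilde\eta+b\cdot\grad\tilde\eta+\grad\pi-F .
\end{equation}
By \eqref{st1}, the difference $\theta=\eta-\tilde\eta$ satisfies $\ip{\lambda\theta+b\cdot\grad\theta,v}+\ip{\grad\theta,\grad v}=0$ for all $v\in X_h$. Duality gives $\|\theta\|\le Ch\|\grad\theta\|\le ChA$.

In \eqref{st2} we replace $\QQ_h$ and $\HH_h$ by $\QQ$ and $\HH$, using \eqref{AN}. We then insert $\eta=\tilde\eta+\theta$ and $\omega=\lap\tilde\eta+\lambda\theta+b\cdot\grad\theta$, and estimate the terms in $\theta$ by \eqref{weak}. In view of \eqref{formula}, the result is
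\[
\grad\pi=\QQ(F-b\cdot\grad\tilde\eta)+\QQ\lap\tilde\eta-\grad\div\tilde\eta+\grad\tilde\sigma,\qquad\|\tilde\sigma\|\le\|\sigma\|+ChA .
\]
By \eqref{tilde} this reduces to $\grad\div\tilde\eta-\lambda\QQ\tilde\eta=\grad\tilde\sigma$. Pairing with $\tilde\eta$ and taking real parts, we find $\|\div\tilde\eta\|\le\|\tilde\sigma\|$.

Next we pair \eqref{tilde} with $\tilde\eta$. We also apply to \eqref{tilde} the inequality $\|\pi\|\le C\|\grad\pi\|_{H^{-1}}$ of Ne\v cas. These give
\[
\|\grad\tilde\eta\|^2\le\|\pi\|\|\tilde\sigma\|+C\|F\|_{H^{-1}}\|\grad\tilde\eta\|,\qquad
\|\pi\|\le C(\|\grad\tilde\eta\|+\|F\|_{H^{-1}}).
\]
Hence $\|\grad\tilde\eta\|+\|\pi\|\le C(\|\tilde\sigma\|+\|F\|_{H^{-1}})$, and \eqref{stL2} follows.

To prove \eqref{stH1}, note that $\|\omega\|\le\|\grad\pi\|+C\|\grad\eta\|+\|F\|$. So \eqref{st2} and Theorem~\ref{T.main} yield
\[
(1-\beta)\|\grad\pi\|\le C(\|\grad\eta\|+\|F\|)+\|\grad\sigma\| .
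\]
Taking $v=R_h\eta$ in \eqref{st1} gives $\|\grad R_h\eta\|^2\le\|\omega\|\|R_h\eta\|\le CA\|R_h\eta\|$. From these two bounds and Young's inequality,
\[
A\le C\big(\|\eta\|+\|\grad(\eta-R_h\eta)\|+\|F\|+\|\grad\sigma\|\big).
\]
Now insert \eqref{stL2} and absorb the term $ChA$.
\end{proof}

\subsection{Convergence}
Let $\Gam$ be smooth, and let $(u,p)$ solve \eqref{NSE} with
\begin{equation}\label{reg}
u\in C^k([0,T];H^{l+2})\cap C^{k+1}([0,T];L^2),\qquad p\in C^k([0,T];H^{l+1}).
\end{equation}
Assume (Y) and (A$_l$). We compare the numerical solution with the solution of a stationary version of the scheme. For each $t$, let $(U,P)\in X_h\times Y_h$ solve
\begin{equation}\label{proj}
\begin{gathered}
\Pi_hW=\lap_hU,\qquad\grad P=\QQ_hG+\HH_h(S^2W+LU),\\
\text{where}\quad G=f-u\cdot\grad U,\qquad W=\pa_tu+\grad P-G .
\end{gathered}
\end{equation}
This is a square linear system. For small $h$ it is uniquely solvable, since \eqref{stH1} shows that the homogeneous system has only the trivial solution.

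Put $\eta=U-u$, $\pi=P-p$ and $\omega=W-\lap u$. By \eqref{NSE} we have $\omega=u\cdot\grad\eta+\grad\pi$ and $\QQ_h(f-u\cdot\grad u)=\QQ_h\grad p-\QQ_h\grad\ps(u)$. With \eqref{cons}, it follows that \eqref{proj} is equivalent to \eqref{st1}--\eqref{st2} with $\lambda=0$, $b=u$, $F=0$ and
\[
\grad\sigma=(\QQ_h-I)\grad p+\HH_h\grad d=(\QQ_h-\QQ)\grad(p-q_h)+(\HH_h-\HH)\grad(d-d_h).
\]
Here $d=\div(S^2u)\in H^{l+1}\cap H^1_0$, while $q_h\in Y_h$ and $d_h\in Y_h^0$ are arbitrary. By (A$_l$) and \eqref{AN}, $\|\sigma\|+h\|\grad\sigma\|\le Ch^{l+1}$. Also $\eta-R_h\eta=R_hu-u$. Lemma~\ref{L.stat} now gives the case $j=0$ of
\begin{equation}\label{projerr}
\|\pa_t^j\eta\|+\|\pa_t^j\pi\|+h\|\grad\pa_t^j\eta\|+h\|\grad\pa_t^j\pi\|\le Ch^{l+1},\qquad0\le j\le k .
\end{equation}
For $j\ge1$, differentiate \eqref{st1}--\eqref{st2} in time. The $j$th derivatives satisfy the same relations, with $\pa_t^j\sigma$ in place of $\sigma$ and
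\[
F=-\sum_{i=1}^j\binom ji\pa_t^iu\cdot\grad\pa_t^{j-i}\eta .
\]
By induction $\|F\|_{H^{-1}}+h\|F\|\le Ch^{l+1}$, so the lemma gives \eqref{projerr} for all $j\le k$.

\begin{theorem}\label{T.err}
Let $\Gam$ be smooth, and let $(u,p)$ be a solution of \eqref{NSE} satisfying \eqref{reg}. Assume {\rm(Y)}, {\rm(A$_l$)}, {\rm(X1)--(X3)} and \eqref{stand}, and take $f^n=f(t_n)$. There are $C$ and $c>0$ such that the following holds for all $h\le c$ and $\tau\le c$.

If the starting values are $u_h^j=R_hu(t_j)$ and $\grad p_h^j=\QQ_h\grad p(t_j)$, then
\begin{equation}\label{errH1}
\max_{t_n\le T}\|\grad(u_h^n-u(t_n))\|+\Big(\tau\sum_{t_n\le T}\|\grad(p_h^n-p(t_n))\|^2\Big)^{1/2}\le C(\tau^k+h^l).
\end{equation}
If they are $u_h^j=U(t_j)$ and $p_h^j=P(t_j)$, then \eqref{errH1} holds, and also
\begin{equation}\label{errL2}
\max_{t_n\le T}\|u_h^n-u(t_n)\|+\Big(\tau\sum_{t_n\le T}\|p_h^n-p(t_n)\|^2\Big)^{1/2}\le C(\tau^k+h^{l+1}).
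\end{equation}
For the Stokes equations, {\rm(X2)} and {\rm(X3)} are not needed.
\end{theorem}

\begin{proof}
A superscript $n$ on a function of time denotes its value at $t_n$. Subtract \eqref{proj} from the scheme, written in the form \eqref{lin}. The errors
\[
e^n=u_h^n-U^n,\qquad w_h^n-W^n,\qquad\grad(p_h^n-P^n)
\]
solve \eqref{lin} for $n\ge k$, with data
\begin{align*}
a^n&=g^n-G^n-(DU^n-\pa_tu(t_n))+B\grad(P^n-P_*^n),\\
r^n&=\QQ_h(g^n-G^n)+\HH_hL(e_*^n+U_*^n-U^n).
\end{align*}
By \eqref{reg}, \eqref{projerr} and Taylor's formula,
\[
\|DU^n-\pa_tu(t_n)\|\le C(\tau^k+h^{l+1}),\qquad\|\grad(P^n-P_*^n)\|+\|\grad(U^n-U_*^n)\|\le C\tau^k .
\]

It remains to estimate the convection terms. By (X2), $U$ is bounded in $W^{1,6}$, and hence in $L^\infty$. Since $\lap_h(U-R_hu)=\Pi_h\omega$ and $\|\omega\|\le Ch^l$, properties (X2) and (X3) give $\|\eta\|_{L^\infty}\le Ch$. Omitting the index $n$, we have
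\begin{align*}
g-G={}&u\cdot\grad(U-U_*)+(u-u_*)\cdot\grad U_*-\eta_*\cdot\grad u_*-\eta_*\cdot\grad\eta_*\\
&-e_*\cdot\grad U_*-U_*\cdot\grad e_*-e_*\cdot\grad e_* .
\end{align*}
In $L^2$, the first two terms are $O(\tau^k)$ and the next two are $O(h^{l+1})$. The fifth and sixth are at most $C\|\grad e_*\|$, and \eqref{nl} applies to the last. Let $\EE_n$ be formed from the errors. Lemma~\ref{L.lin} gives
\[
\EE_n\le C\big(\EE_{k-1}+(\tau^k+h^{l+1})^2\big)+C\tau\sum_{j<n}(\EE_j+\EE_j^3).
\]
As long as $\EE_j\le1$ for $j<n$, Gronwall's lemma yields
\begin{equation}\label{super}
\EE_n\le Ce^{CT}\big(\EE_{k-1}+(\tau^k+h^{l+1})^2\big).
\end{equation}
If the right side is at most one, then by induction \eqref{super} holds for all $t_n\le T$.

For the second choice of starting values $\EE_{k-1}=0$. For the first, $e^j=R_hu^j-U^j=-R_h\eta^j$ and $\lap_he^j=-\Pi_h\omega^j$, so $\EE_{k-1}\le Ch^{2l}$ by \eqref{projerr}. The theorem follows from \eqref{super}, \eqref{projerr} and Poincar\'e's inequality. For the Stokes equations, take $G=f$ and $b=0$.
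\end{proof}

By \eqref{super}, the starting values may be changed by any amount that keeps $\EE_{k-1}^{1/2}$ of the order claimed.

\subsection{Stability uniformly in time}
The factor $e^{C_1t_n}$ in Theorem~\ref{T.stab}(i) comes from the lower-order operator $L$. Lemma~\ref{L.stat} shows that no such growth occurs.

\begin{theorem}\label{T.long}
Assume {\rm(Y)}, {\rm(A$_1$)}, {\rm(X1)} and \eqref{stand}. There are $C$ and $c>0$ such that for $h\le c$ and $\tau\le c$ the scheme for the Stokes equations satisfies
\[
\EE_n\le C\Big(\EE_{k-1}+\tau\sum_{j=k}^n\|f^j\|^2\Big)\qquad\text{for all }n\ge k .
\]
\end{theorem}

\begin{proof}
Subtract the sequence $v^n$ used in the proof of Lemma~\ref{L.lin}, and note that $\|\grad v^n\|\le C\|\lap_hv^n\|$. We obtain \eqref{lin} with zero history and with
\[
r^n=\QQ_ha^n+\HH_hLu_*^n+\tilde r^n,\qquad\tilde r^n\in\grad Y_h .
\]
By \eqref{lift}, $\tau\sum_{j\le n}(\|a^j\|^2+\|\tilde r^j\|^2)$ is bounded by the right side of the asserted inequality. We claim that for $|\zeta|<1$ every solution of the transformed system satisfies
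\begin{equation}\label{claim}
\|\grad\hat u\|\le C\mathcal N,\qquad\mathcal N:=\|\hat a\|+\|\hat{\tilde r}\| .
\end{equation}
Together with \eqref{point}, this shows that the finite-dimensional system for $(\hat u,\hat y)$ has a bounded analytic solution operator in the unit disc. The theorem then follows from Parseval's identity and Lemma~\ref{L.lin}.

By \eqref{point},
\[
\|\grad\hat u\|^2\le\|\hat u\|\|\hat w\|\le C|\lambda|^{-1}(\mathcal N+\|\grad\hat u\|)^2 .
\]
This proves \eqref{claim} when $|\lambda|$ exceeds a fixed number $\Lambda_0$. If $|\lambda|\le\Lambda_0$, then $|z|\le C\tau$. The number $\lambda'=z/\tau$ is bounded, has positive real part, and satisfies $|\lambda-\lambda'|\le C\tau$. Apply Lemma~\ref{L.stat} with $\lambda'$ in place of $\lambda$, and with $b=0$, $\eta=\hat u$, $\grad\pi=\hat y$ and
\[
F=\hat a+z^kB\hat y-(\lambda-\lambda')\hat u,\qquad
\grad\sigma=\hat{\tilde r}+\QQ_h(\hat a-F)-z^k\HH_hL\hat u .
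\]
We get $\|\grad\hat u\|+\|\hat y\|\le C\mathcal N+C\tau(\|\grad\hat u\|+\|\hat y\|)$. This gives \eqref{claim} for small $\tau$.
\end{proof}

\section{Meshes that approximate the boundary}\label{S.iso}

In practice the mesh covers a domain $\Omg_h$ slightly different from $\Omg$. Let $\Gam$ be smooth, and consider quasi-uniform isoparametric meshes of degree $l$ as constructed by Lenoir \cite{Le}. For $l=1$ these are meshes of straight simplices with their boundary vertices on $\Gam$. By \cite{Le}, there are bi-Lipschitz maps $\Phi_h\colon\Omg_h\to\Omg$ with
\begin{equation}\label{Lenoir}
|\Phi_h-\mathrm{id}|\le Ch^{l+1},\qquad|\grad\Phi_h-I|\le Ch^l ,
\end{equation}
which carry the isoparametric spaces to fitted spaces as in Section~\ref{S.spaces}. We write $v^\flat=v\circ\Phi_h$.

We use the isoparametric space of degree $l$ for the pressure and, with zero boundary values, for each velocity component. All integrals and projections in \eqref{s1}--\eqref{s3} are now taken over $\Omg_h$. The coefficients in \eqref{SL} are continued across $\Gam$ with $\xi=1$, and $f^n$ is any approximation of $f(t_n)^\flat$ with error $O(h^l)$ in $L^2(\Omg_h)$.

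\begin{theorem}\label{T.iso}
For small $h$, Theorems~\ref{T.main} and~\ref{T.stab} hold on $\Omg_h$ with constants independent of $h$. Assume \eqref{reg} and \eqref{stand}. Define $U\in X_h$ by $\lap_hU=\Pi_h(\lap u)^\flat$, and $P\in Y_h$ by $\grad P=\QQ_h\grad(p^\flat)$. If the scheme is started from $U(t_j)$ and $P(t_j)$, then for small $h$ and $\tau$ the estimate \eqref{errH1} holds on $\Omg_h$ with $u^\flat$ and $p^\flat$ in place of $u$ and $p$.
\end{theorem}

\begin{proof}
If $\grad q=\HH_h\grad q$ on $\Omg_h$, then $q\circ\Phi_h^{-1}$ satisfies the hypothesis of Lemma~\ref{L.N2D} with a constant independent of $h$. By \eqref{Lenoir}, inequality \eqref{Sy} therefore holds on $\Omg_h$ with $\beta+Ch$ in place of $\beta$. The proof of (X1) is unchanged. For $\tilde v\in H^{j+1}\cap H^1_0(\Omg)$ with $1\le j\le l$, Strang's lemma and \eqref{Lenoir} give
\begin{equation}\label{strang}
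\|\grad(v-\tilde v^\flat)\|\le Ch^j\|\tilde v\|_{H^{j+1}}\qquad\text{if }\lap_hv=\Pi_h(\lap\tilde v)^\flat .
\end{equation}
With $j=1$, this yields (X2) as before. Section~\ref{S.stab} uses nothing else except the Poincar\'e and Sobolev inequalities, which are uniform in $h$. This proves the first assertion.

Put $W=(\lap u)^\flat$ and $G=(f-u\cdot\grad u)^\flat$. Below, $O(h^l)$ refers to the norm of $L^2(\Omg_h)$. By \eqref{strang} and (A$_l$), the fields $\grad(U-u^\flat)$ and $\grad P-(\grad p)^\flat$ are $O(h^l)$, together with their first $k$ time derivatives. Hence
\[
W=\pa_tu^\flat+\grad P-G+O(h^l),\qquad S^2W+LU=(\lap(S^2u))^\flat+O(h^l).
\]
Let $Z\in L^2(\Omg)$. A change of variables shows that $\QQ Z=0$ implies $\|\QQ_hZ^\flat\|\le Ch^l\|Z\|$, and that $\QQ^0Z=0$ implies $\|\QQ_h^0Z^\flat\|\le Ch^l\|Z\|$. We apply the first statement to $Z=\pa_tu$ and, by \eqref{psd}, to $Z=\lap(S^2u)-\lap u-\grad d$. We apply the second to $Z=\lap u$. Since $(\grad d)^\flat$ is within $O(h^l)$ of $\grad Y_h^0$, we find
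\[
\QQ_hG+\HH_h(S^2W+LU)=\grad P-\QQ_hW+\HH_hW+O(h^l)=\grad P+O(h^l).
\]
So \eqref{proj} holds up to errors $O(h^l)$ in $W$ and in $\grad P$, while $\Pi_hW=\lap_hU$ holds exactly. Moreover, $U$ is bounded in $W^{1,6}$ by (X2), so
\[
\|G^n-f^n+U_*^n\cdot\grad U_*^n\|\le C(\tau^k+h^l).
\]
The errors therefore solve \eqref{lin} with $\|a^n\|+\|r^n\|\le C(\tau^k+h^l+\|\grad e_*^n\|+\|e_*^n\cdot\grad e_*^n\|)$. The argument for \eqref{super} now applies with $h^l$ in place of $h^{l+1}$.
\end{proof}

\appendix
\section{A commutator bound for the discrete resolvent}

\begin{lemma}\label{L.comm}
Assume {\rm(X1)}. If $|\lambda|\ge1$ and $|\arg\lambda|\le\pi-\alpha$, then
\[
\|SE(\lambda)-E(\lambda)S\|\le C(h+|\lambda|^{-1/2}).
\]
\end{lemma}

\begin{proof}
Put $\eps=h+|\lambda|^{-1/2}$ and
\[
\mathfrak a(u,v)=\ip{u,v}+\lambda^{-1}\ip{\grad u,\grad v},\qquad\|v\|_\lambda^2=\|v\|^2+|\lambda|^{-1}\|\grad v\|^2 .
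\]
Then $|\mathfrak a(u,v)|\le\|u\|_\lambda\|v\|_\lambda$ and $|\mathfrak a(v,v)|\ge\sin(\alpha/2)\|v\|_\lambda^2$. Let $J=I-E(\lambda)$. For $F\in L^2$, the field $u=JF\in X_h$ is characterized by $\mathfrak a(u,v)=\ip{F,v}$ for all $v\in X_h$. In particular $\|u\|_\lambda\le C\|F\|$.

By (X1), $\|Sv-v_S\|_\lambda\le C\eps\|v\|$ for $v\in X_h$. Since $S$ is real, symmetric and Lipschitz,
\[
|\mathfrak a(Su,v)-\mathfrak a(u,Sv)|\le C|\lambda|^{-1}\big(\|u\|\|\grad v\|+\|\grad u\|\|v\|\big)\le C\eps\|u\|_\lambda\|v\|_\lambda .
\]
Therefore, for $v\in X_h$ and up to terms bounded by $C\eps\|F\|\|v\|_\lambda$, the quantity $\mathfrak a(JSF-u_S,v)$ equals
\[
\ip{F,Sv}-\mathfrak a(u,Sv)=\ip{F,Sv-v_S}-\mathfrak a(u,Sv-v_S).
\]
The right side obeys the same bound. Taking $v=JSF-u_S$ gives $\|JSF-u_S\|\le C\eps\|F\|$. Since $\|u_S-SJF\|\le C\eps\|F\|$, the lemma follows.
\end{proof}

\begin{thebibliography}{99}

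\bibitem{Be} C. Bernardi, Optimal finite-element interpolation on curved domains, SIAM J. Numer. Anal. 26 (1989), 1212--1240.

\bibitem{BEF} E. Burman, A. Ern and M. A. Fern\'andez, Fractional-step methods and finite elements with symmetric stabilization for the transient Oseen problem, ESAIM Math. Model. Numer. Anal. 51 (2017), 487--507.

\bibitem{CMM} Z. Cai, T. A. Manteuffel and S. F. McCormick, First-order system least squares for the Stokes equations, with application to linear elasticity, SIAM J. Numer. Anal. 34 (1997), 1727--1741.

\bibitem{CP} E. Cozzi and R. L. Pego, On optimal estimates for the Laplace--Leray commutator in planar domains with corners, Proc. Amer. Math. Soc. 139 (2011); arXiv:0912.3958.

\bibitem{GP} R. Glowinski and O. Pironneau, On a mixed finite element approximation of the Stokes problem (I), Numer. Math. 33 (1979), 397--424.

\bibitem{GMS} J.-L. Guermond, P. Minev and J. Shen, An overview of projection methods for incompressible flows, Comput. Methods Appl. Mech. Engrg. 195 (2006), 6011--6045.

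\bibitem{GS} J.-L. Guermond and J. Shen, A new class of truly consistent splitting schemes for incompressible flows, J. Comput. Phys. 192 (2003), 262--276.

\bibitem{HW} E. Hairer and G. Wanner, \emph{Solving Ordinary Differential Equations II}, 2nd ed., Springer, 1996.

\bibitem{HR} J. G. Heywood and R. Rannacher, Finite element approximation of the nonstationary Navier--Stokes problem I, SIAM J. Numer. Anal. 19 (1982), 275--311.

\bibitem{HS23} F. Huang and J. Shen, Stability and error analysis of a second-order consistent splitting scheme for the Navier--Stokes equations, SIAM J. Numer. Anal. 61 (2023), 2408--2433.

\bibitem{HS26} F. Huang and J. Shen, Stability and error analysis of a new class of higher-order consistent splitting schemes for the Navier--Stokes equations, Math. Comp. 95 (2026); arXiv:2507.01296.

\bibitem{HFB} T. J. R. Hughes, L. P. Franca and M. Balestra, A new finite element formulation for computational fluid dynamics V, Comput. Methods Appl. Mech. Engrg. 59 (1986), 85--99.

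\bibitem{IPZ} G. Iyer, R. L. Pego and A. Zarnescu, Coercivity and stability results for an extended Navier--Stokes system, J. Math. Phys. 53 (2012), 115605.

\bibitem{JL} H. Johnston and J.-G. Liu, Accurate, stable and efficient Navier--Stokes solvers based on explicit treatment of the pressure term, J. Comput. Phys. 199 (2004), 221--259.

\bibitem{KLL} B. Kov\'acs, B. Li and C. Lubich, A-stable time discretizations preserve maximal parabolic regularity, SIAM J. Numer. Anal. 54 (2016), 3600--3624.

\bibitem{Le} M. Lenoir, Optimal isoparametric finite elements and error estimates for domains involving curved boundaries, SIAM J. Numer. Anal. 23 (1986), 562--580.

\bibitem{LLP05} J.-G. Liu, J. Liu and R. L. Pego, On incompressible Navier--Stokes dynamics: a new approach for analysis and computation, arXiv:math/0503212 (2005).

\bibitem{LLP07} J.-G. Liu, J. Liu and R. L. Pego, Stability and convergence of efficient Navier--Stokes solvers via a commutator estimate, Comm. Pure Appl. Math. 60 (2007), 1443--1487.

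\bibitem{LLP09} J.-G. Liu, J. Liu and R. L. Pego, Error estimates for finite-element Navier--Stokes solvers without standard inf-sup conditions, Chin. Ann. Math. Ser. B 30 (2009), 743--768.

\bibitem{LLP10} J.-G. Liu, J. Liu and R. L. Pego, Stable and accurate pressure approximation for unsteady incompressible viscous flow, J. Comput. Phys. 229 (2010), 3428--3453.

\bibitem{Pa} D. R. Q. Pacheco, Consistent splitting SAV schemes for finite element approximations of incompressible flows, arXiv:2503.20474 (2025).

\bibitem{Sc} A. H. Schatz, An observation concerning Ritz--Galerkin methods with indefinite bilinear forms, Math. Comp. 28 (1974), 959--962.

\bibitem{SW} A. H. Schatz and L. B. Wahlbin, On the quasi-optimality in $L_\infty$ of the $\mathring H^1$-projection into finite element spaces, Math. Comp. 38 (1982), 1--22.

\bibitem{SZ} L. R. Scott and S. Zhang, Finite element interpolation of nonsmooth functions satisfying boundary conditions, Math. Comp. 54 (1990), 483--493.

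\end{thebibliography}

\end{document}
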